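\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\def\CC{{\mathbb C}}\def\ZZ{{\mathbb Z}}\def\PP{{\mathbb P}}\def\DD{{\mathbb D}}
\def\O{{\mathcal O}}\def\E{{\mathcal E}}\def\L{{\mathcal L}}\def\M{{\mathcal M}}
\def\B{{\mathcal B}}\def\C{{\mathcal C}}\def\XX{{\mathfrak X}}
\def\e{\mathfrak{e}}\def\s{\mathfrak{s}}\def\f{\mathfrak{f}}\def\d{\mathfrak{d}}
\def\tR{\widetilde R}\def\tP{\widetilde P}\def\tS{\widetilde S}\def\tE{\widetilde E}
\def\Pic{\operatorname{Pic}}\def\Num{\operatorname{Num}}
\def\Sym{\operatorname{Sym}}\def\ev{\operatorname{ev}}

\begin{document}

\title[Components of Severi varieties on Enriques surfaces]
{Regular and nonregular components of Severi varieties on Enriques surfaces}
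\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Severi varieties of a general polarized Enriques surface
$(S,L)$ of genus $g$ are nonempty, and the dimensions of their components, with
no restriction on $L$. The variety of irreducible $\delta$-nodal curves in $|L|$
has a regular component exactly when $\delta\leq g-1$. It has a nonregular one
exactly when $L$ is $2$-divisible in $\Pic(S)$ and $(g-1)/2\leq\delta\leq g$.
This proves a conjecture of Pandharipande--Schmitt in full and answers a
question of Galati--Knutsen on rational curves.
\end{abstract}

\maketitle

\section{Introduction}

Given a line bundle $L$ on a smooth complex projective surface $S$, the
\emph{Severi variety} $V_{|L|,\delta}(S)$ is the locus of irreducible curves in
$|L|$ whose singularities are exactly $\delta$ nodes. It is nonempty for all
$0\leq\delta\leq p_a(L)$ on the plane, by Severi, and on a general polarized K3
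surface, by Chen \cite{chen}.

Enriques surfaces behave differently. For $g\geq2$, let $\E_g$ be the moduli
space of pairs $(S,L)$, with $S$ an Enriques surface and $L$ ample of square
$2g-2$, and let $\rho:\tS\to S$ be the K3 cover. By \cite[Prop.~1]{indam}, the
variety $V_{|L|,\delta}(S)$ is smooth and its components are of two kinds. The
\emph{regular} ones have dimension $g-1-\delta$ and consist of curves with
irreducible preimage in $\tS$. The \emph{nonregular} ones have dimension
$g-\delta$ and consist of curves whose preimage splits. For general $(S,L)$, the
same proposition shows that the second kind requires $L\in2\Pic(S)$ and
$\delta\geq(g-1)/2$.

The main existence result so far is due to Ciliberto, Dedieu, Galati and Knutsen
\cite[Thm.~1.1]{CDGK}. It gives regular components for all $\delta\leq g-1$ when
$(S,L)$ is general and $L$ is not $2$-divisible in $\Num(S)$. As for the
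nonregular case, Galati and Knutsen showed that rational curves on a very
general Enriques surface are numerically $2$-divisible, and asked which linear
systems contain them \cite[Thm.~1.1, Question~1.2]{GK}. Pesatori found nodal
rational curves on certain nine-dimensional families of Enriques surfaces
\cite{Pe1}. On the very general surface he found rational curves of every
arithmetic genus congruent to $1$ modulo $4$, in classes with Cossec invariant
$\phi=2$ \cite{Pe2}.

We show that the necessary conditions above are sufficient, for every
polarization.

\begin{thm}\label{thm:main}
Let $\E$ be any irreducible component of $\E_g$, let $(S,L)\in\E$ be general,
and let $0\leq\delta\leq g$.
\begin{itemize}
\item[(i)] $V_{|L|,\delta}(S)$ has a regular component if and only if
$\delta\leq g-1$.
\item[(ii)] $V_{|L|,\delta}(S)$ has a nonregular component if and only if $L$ is
$2$-divisible in $\Pic(S)$ and $\delta\geq(g-1)/2$.
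\end{itemize}
\end{thm}

In particular, $V_{|2M|,\delta}(S)$ is not equidimensional when
$(g-1)/2\leq\delta\leq g-1$. Both parts of the theorem fail for special pairs
(Example~\ref{ex:special}). We record two consequences. The first answers the
question of Galati and Knutsen. The second is \cite[Conj.~5.1]{PS}, which
\cite{CDGK} gave for classes that are not $2$-divisible.

\begin{cor}\label{cor:rat}
Let $L$ be an ample line bundle on a very general Enriques surface $S$. Then
$|L|$ contains an irreducible rational curve if and only if $L\in2\Pic(S)$, and
in this case it contains a nodal one.
\end{cor}

\begin{cor}\label{cor:PS}
A smooth irreducible curve of genus $g\geq2$ on any Enriques surface defines a
tautological $0$-cycle on $\overline{\M}_g$.
\end{cor}

By smoothing nodes one obtains, from a regular component, regular components for
all smaller $\delta$. On a general surface one likewise obtains, from a
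nonregular component, nonregular ones down to $\delta=(g-1)/2$
\cite[Cor.~1]{indam}. We therefore have to construct a nodal elliptic curve with
irreducible preimage in every $|L|$, and a nodal rational curve in every $|2M|$.

For the elliptic curves we use the degeneration of \cite{Kn,CDGK}, one of whose
components is birational to the symmetric square $R$ of an elliptic curve. The
parity assumption in \cite{CDGK} serves to control limits of elliptic curves on
$R$. We take no such limits. Instead we write the curves down as sections of
\'etale covers of $R$, and read off their singularities from elliptic functions.
The construction also yields both $2M$ and $2M+K_S$.

For the rational curves we degenerate the K3 cover to two rational elliptic
surfaces, each preserved by the Enriques involution. The moduli of each surface
provide free parameters for curves on the other, and these make our curve
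transverse to its conjugate.

Most of our limit curves have a shape borrowed from \cite{CDGK}: two main
components with one point of high contact, together with some $(-1)$-curves. We
do not use the main theorem of that paper.

The two degenerations are set up in \S\ref{sec:limits}. Curves on their
components are constructed in \S\ref{sec:log}, and \S\ref{sec:def} contains the
smoothing criterion. After recalling the components of $\E_g$ in
\S\ref{sec:iso}, we prove the two parts of Theorem~\ref{thm:main} in
\S\ref{sec:ell} and \S\ref{sec:rat}.

\section{Flat limits of Enriques surfaces and of their K3 covers}
\label{sec:limits}

Both limits are transverse unions $X=X_1\cup_TX_2$ along a smooth elliptic curve
$T$. A line bundle on $X$ is a pair of line bundles on the $X_i$ with isomorphic
restrictions to $T$. By a \emph{smoothing} of $X$ we mean a proper flat map
$\XX\to\DD$ from a complex manifold to a small disc, with central fiber $X$. We
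write $\sim$ and $\equiv$ for linear and numerical equivalence.

\subsection{A limit with an elliptic ruled component}\label{ss:first}

We follow \cite[\S2]{CDGK}. Let $(E,\oplus)$ be a general elliptic curve,
$R=\Sym^2(E)$, and $\pi:R\to E$ the sum map. Let $\f$ be the class of a fiber
and $\s$ that of the sections $\s_p=\{p+e\mid e\in E\}$, so that
$\s^2=\s\cdot\f=1$. For a point $\eta\in E$ of order two, the curve
\[T=\{e+(e\oplus\eta)\mid e\in E\}\equiv2\s-\f\]
is an \'etale double cover of $E$. One has $K_R+T\sim\pi^*\vartheta$, where
$\vartheta$ is the nonzero element in the kernel of the surjection
$\Pic^0(E)\to\Pic^0(T)$.

Embed $T$ in $\PP^2$ as a cubic, let $\ell$ be the class of a line, and choose
$y_1,\dots,y_9\in T$ with
\begin{equation}\label{eq:ss}
y_1+\dots+y_9\sim3\ell|_T+N_{T/R}.
\end{equation}
Blow up $R$ at some of these points and $\PP^2$ at the others. We call the
resulting surfaces $\tR$ and $\tP$, and the exceptional curves $\e_i$. All
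translations of $T$ extend to $R$, so we may regard $(\ell|_T,y_1,\dots,y_9)$ as
parameters subject only to \eqref{eq:ss}.

\begin{thm}[{\cite[\S3]{Kn}, \cite[Thm.~2.2]{CDGK}}]\label{thm:smoothing}
For general parameters, $X=\tR\cup_T\tP$ has a smoothing $\XX$ whose other
fibers $S_t$ are Enriques surfaces, and $\Pic(\XX)\simeq\Pic(X)$.
\end{thm}

We have $\omega_X=(\pi^*\vartheta,0)$. A pair of numerical classes of equal
degree on $T$ thus determines a line bundle on $X$ up to $\omega_X$, and hence a
class in $\Num(S_t)$. The bundle $\xi=(T,-T)=\O_\XX(\tP)|_X$ gives the zero
class.

\subsection{A limit of the K3 cover}\label{ss:second}

We use Horikawa's model \cite[V.23]{BHPV}; degenerations of this kind go back to
Horikawa and Shah \cite{Sh}. Let $Q=\PP^1\times\PP^1$, with rulings $A,B$ and
involution $\tau(x,y)=(-x,-y)$. Let $q$ be a general combination of
$x,y,x^2y,xy^2$, viewed as an anti-invariant form of bidegree $(2,2)$. Then
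$T=\{q=0\}$ is a smooth elliptic curve through the four fixed points of $\tau$.
Taking one of them as origin $o$, we have $\tau|_T=-1$. Each ruling has a member
through two fixed points, so
\begin{equation}\label{eq:tors}
2A|_T\sim2B|_T\sim4o.
\end{equation}

The invariant forms of bidegree $(4,4)$ make up a space of dimension $13$, and
those divisible by $q$ a subspace of dimension $4$. They therefore cut out on
$T$ all pull-backs of effective divisors of degree $8$ on $T/\tau\simeq\PP^1$.
Choose such a form $F$ cutting out the sixteen points $\pm y_1,\dots,\pm y_8$,
where the $y_i\in T$ are algebraically independent over a countable field of
definition of $q$. Consider the double covers
\[w^2=q^2+tF,\]
with the involution $\iota$ given by $\tau$ and $w\mapsto-w$. For small $t\neq0$
we get a K3 surface $\tS_t$ on which $\iota$ acts freely, with Enriques quotient
$S_t$.

The central fiber consists of the two copies $w=\pm q$ of $Q$, each preserved by
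$\iota$. The total space $(w-q)(w+q)=tF$ is singular only at the points
$\pm y_i$, where it has ordinary double points. Take the small resolution that
blows up the first copy at $\pm y_1,\dots,\pm y_4$ and the second at
$\pm y_5,\dots,\pm y_8$. This is an $\iota$-equivariant smoothing $\XX$ of a
surface $X=V_1\cup_TV_2$ with trivial dualizing sheaf. Let $\e_i,\e_i'$ be the
exceptional curves over $y_i,-y_i$, and put $\d_i=\e_i+\e_i'$, so that
$\d_i|_T\sim2o$.

\begin{lemma}\label{lem:V}
{\rm(i)} Every $\iota$-invariant line bundle on $X$ extends to $\XX$, and its
restriction to $\tS_t$ is a pull-back from $S_t$.

{\rm(ii)} On each $V_i$, the system $|T|$ is an elliptic fibration with
irreducible fibers, and every class $\Gamma$ with $\Gamma^2=-1$ and
$\Gamma\cdot T=1$ is that of a $(-1)$-curve.
\end{lemma}

\begin{proof}
(i) The first Chern class extends to an invariant class in
$H^2(\XX,\ZZ)\simeq H^2(X,\ZZ)$. The space $H^2(\XX,\O_\XX)$ consists of the
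sections of the line bundle on $\DD$ with fibers $H^2(\O_{\tS_t})$, so $\iota$
acts on it by $-1$. The class therefore maps to zero there, and the bundle
extends because $H^1(\O_X)=0$. On $\tS_t$ it is invariant, so it descends.

(ii) By \eqref{eq:tors}, the anticanonical curve $T$ has trivial normal bundle,
so $|T|$ is an elliptic fibration. A component $D$ of a reducible fiber is a
$(-2)$-curve with $D|_T\sim0$. Independence of the $y_j$ forces
$D\cdot\e_j=D\cdot\e_j'$ for all $j$, whence $\iota D=D$. Then $\iota$ has a
fixed point on $D$, although all its fixed points lie on $T$. So the fibers are
irreducible. A class $\Gamma$ as in the statement is effective by Riemann--Roch,
hence is a section plus $j$ fibers, and $\Gamma^2=-1$ gives $j=0$.
\end{proof}

\section{Logarithmic Severi varieties}\label{sec:log}

In this section we construct curves with prescribed contact with $T$ on the
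components of our limit surfaces.

\subsection{Elliptic curves on the symmetric square}

Let $T\subset R$ be as in \S\ref{ss:first}. Fix integers $\alpha\geq1$ and
$\beta$, and positive integers $\gamma_1,\dots,\gamma_n$ with sum
$\alpha+2\beta$. Declare each index $j$ to be either \emph{tangential} or
\emph{transverse}, the latter being allowed only if $\gamma_j\leq\alpha$. Call
$j$ \emph{active} unless it is transverse with $\gamma_j=\alpha>1$, and let $r$
be the number of active indices.

Let $\B$ be either $T^n$ or a component of a fiber of
$(s_j)\mapsto\sum c_js_j$, where the $c_j$ are nonzero integers with sum zero.
Let $\kappa\in\{0,1\}$ be the codimension of $\B$ in $T^n$.

\begin{prop}\label{prop:R}
Assume $r\geq2+2\kappa$, and let $(s_1,\dots,s_n)\in\B$ be general. Then there
is an irreducible curve $C\equiv\alpha\s+\beta\f$ of geometric genus one such
that:
\begin{itemize}
\item[(i)] $\vartheta$ pulls back nontrivially to the normalization of $C$;
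\item[(ii)] $C\cap T=\sum\gamma_js_j$, and at $s_j$ the curve is smooth if $j$
is tangential, and has $\gamma_j$ smooth branches with distinct tangents if $j$
is transverse;
\item[(iii)] the singularities of $C$ off $T$ are ordinary multiple points, and
they are nodes if $r\geq3+2\kappa$ or $\alpha\leq2$.
\end{itemize}
If $\alpha$ is even and some transverse index has $\gamma_j<\alpha$ and
$(\gamma_j,\alpha)\neq(2,4)$, there are two such curves that are not linearly
equivalent.
\end{prop}

\begin{proof}
\emph{Construction.} Write $E=\CC/\langle\omega_1,\omega_2\rangle$ and
$T=\CC/\langle2\omega_1,\omega_2\rangle$. Put
\[E'=\CC/\langle\omega_1,\alpha\omega_2\rangle,\qquad R'=R\times_EE',\qquad
T'=T\times_EE'=\CC/\langle2\omega_1,\alpha\omega_2\rangle.\]
As $T'$ is connected, $\vartheta$ is nontrivial on $E'$. The kernel
$G\simeq\ZZ/\alpha$ of $T'\to T$ acts freely on $R'$ with quotient $R$. The
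involution $\sigma$ of $T'$ over $E'$ is the translation by a point outside $G$.

Define divisors $D_j$ of degree $\gamma_j$ supported on $G$. For $j$ tangential,
$D_j$ is $\gamma_j$ times the origin. For $j$ transverse, $D_j$ is the reduced
divisor $\{0,1,\dots,\gamma_j-1\}$. If $j$ is active, $D_j$ has trivial
stabilizer in $G$. Lift the $s_j$ to $T'$, keeping their names, and let $D$ be
the sum over $j$ of the translates of $D_j$ by $s_j$.

Since $\deg D=\alpha+2\beta$ and $\Pic^0(E')\to\Pic^0(T')$ is onto, the bundle
$\O_{T'}(D)$ extends to a bundle $\M$ on $R'$, numerically the pull-back of $\s$
plus $\beta$ fibers. The bundle $\M(-T')$ has degree $-1$ on the fibers and so
has no cohomology. Hence $D$ is cut out by some $\Gamma\in|\M|$. As $D$ and
$\sigma D$ are disjoint, $\Gamma$ contains no fiber, so it is a section of
$R'\to E'$. Let $C$ be its image in $R$. The translates $\theta\Gamma$, for
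$\theta\in G$, are distinct. Thus $\Gamma$ is the normalization of $C$, we have
$C\equiv\alpha\s+\beta\f$, and $C$ is locally isomorphic to
$\bigcup\theta\Gamma$. It remains to study how these sections meet.

\emph{Singularities.} Let $0\neq\theta\in G$. For $z\in T'$, choose a coordinate
on the fiber through $z$ with a zero at $z$ and a pole at $\sigma z$. Let
$F_\theta(z)$ be the ratio of its values on $\theta\Gamma$ and on $\Gamma$. Then
$F_\theta$ is a rational function on $T'$ with divisor
$(1-\sigma)(\theta D-D)$, and $F_\theta\cdot\sigma^*F_\theta=1$. Off $T'$, the
intersection multiplicity of $\Gamma$ and $\theta\Gamma$ is the order of
vanishing of $F_\theta-1$. If both sections cross $T'$ transversely at $z$, they
are tangent there exactly when $F_\theta(z)=1$.

By Abel's theorem there are functions $v_{j,\theta}$ with divisor
$(1-\sigma)(\theta D_j-D_j)$. Normalizing them by
$v_{j,\theta}\cdot\sigma^*v_{j,\theta}=1$, we get
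\[F_\theta(z)^2=\Phi_\theta(z-s_1,\dots,z-s_n),\qquad
\Phi_\theta(z_1,\dots,z_n):=\prod_jv_{j,\theta}(z_j)^2.\]
As $s$ varies in a component of the preimage of $\B$, the curves
$z\mapsto(z-s_j)_j$ are the orbits of the diagonal action of $T'$ on a translate
$Z\subset(T')^n$ of an abelian subvariety of codimension $\kappa$. Let
$H_\theta\subset Z$ be the divisor of zeros of $\Phi_\theta-1$. We claim:
\begin{itemize}
\item[(a)] no coordinate is constant on a component of $H_\theta$;
\item[(b)] $H_\theta$ is reduced;
\item[(c)] if $r\geq3+2\kappa$ and $\theta\neq\theta'$, then $H_\theta$ and
$H_{\theta'}$ have no common component.
\end{itemize}
A general orbit is transverse to a given reduced divisor and misses a given
subset of codimension two. So (a) gives the distinct tangents in (ii), (b)
excludes tangencies off $T$, and (c) excludes triple points. If $\alpha\leq2$
there are at most two sections, hence no triple points.

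To prove (a), note that any three coordinates are independent on $Z$, since
$n\geq4$ when $\kappa=1$. Consider a prime divisor on which $z_j$ is constant.
We may assume that $v_{j,\theta}$ is finite and nonzero at this value. Choose an
active $i\neq j$. The restriction of $\Phi_\theta$ to the divisor vanishes where
$v_{i,\theta}(z_i)$ does, because no third coordinate is constant on a component
of that locus. So the restriction is not identically $1$.

Suppose that (b) or (c) fails along a prime divisor $H$, and put
$w_{j,\theta}=v_{j,\theta}'/v_{j,\theta}$. Along $H$, either $d\log\Phi_\theta$
vanishes, or $d\log\Phi_\theta$ and $d\log\Phi_{\theta'}$ are dependent. A
general point of $H$ therefore satisfies a system
\begin{equation}\label{eq:lag}
\nu w_{j,\theta}(z_j)+\nu'w_{j,\theta'}(z_j)=\lambda c_j,\qquad j=1,\dots,n.
\end{equation}
Here $(\nu,\nu')=(1,0)$ in case (b), $(\nu,\nu')\neq(0,0)$ in case (c), and the
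right side is zero if $\kappa=0$. Up to scaling, these systems depend on
$\kappa$ parameters in case (b) and on $\kappa+1$ in case (c).

For $j$ active, $D_j,\theta D_j,\theta'D_j$ are distinct vectors of the same
length in $\mathbb R^G$, so they are not collinear. Taking residues, we see that
the left side of \eqref{eq:lag} has a pole. Each system thus allows only
finitely many values of each active coordinate. It follows that
$\dim H=n-\kappa-1$ is at most $n-r+\kappa$ in case (b), and at most
$n-r+\kappa+1$ in case (c). This contradicts the assumptions on $r$.

\emph{The last assertion.} Replace the given $D_j$ by
$\{0,\dots,\gamma_j-2,\gamma_j\}$. This set still has trivial stabilizer. That
is clear if $\gamma_j\in\{1,\alpha-1\}$. Otherwise a nonzero translation
preserving it would exchange its two blocks and its two gaps, forcing
$(\gamma_j,\alpha)=(2,4)$. The argument above then gives a second section
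$\Gamma^*$ and a second curve $C^*$.

The difference $\Gamma^*-\Gamma$ is the pull-back of some
$\zeta\in\Pic^0(E')=E'$, whose pull-back to $\Pic^0(T')=T'$ generates $G$. If
$C^*\sim C$, then $\zeta$ lies in the kernel of $E'\to E$, which is the image of
$G$. Its pull-back to $T'$ then lies in $2G$. This is impossible for even
$\alpha$.
\end{proof}

\subsection{Rational curves on rational surfaces}

Let $V$ be a smooth rational surface and $T\in|-K_V|$ a smooth curve. Assume
that $T$ is either ample or a fiber of an elliptic fibration with a section and
irreducible fibers. Let $\iota$ be the identity, or an involution of $(V,T)$
without fixed points off $T$. Put $W=(V\setminus T)/\iota$, a smooth surface.

Let $N$ be a divisor class and write $N\cdot T=m+k$ with $m,k\geq1$. Let
$\M_m(N)$ be the space of maps $f:\PP^1\to V$ of class $N$, with distinct marked
points such that $f^*T=mz_0+z_1+\dots+z_k$. Evaluation at the marked points
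gives
\[\ev:\M_m(N)\to\Sigma_m(N):=\{(x,p_1,\dots,p_k)\mid
mx+p_1+\dots+p_k\sim N|_T\}.\]
Forgetting $p_k$ identifies $\Sigma_m(N)$ with $T^k$, and forgetting $x$ is a
finite map onto $T^k$. We write $\bar f:\PP^1\setminus\{z_0,\dots,z_k\}\to W$
for the map induced by $f$.

The next lemma is an equivariant form of results of Caporaso and Harris
\cite[\S2]{CH}.

\begin{lemma}\label{lem:nodal}
Fix a reduced curve $\Gamma\subset W$. Every $f\in\M_m(N)$ lying over a general
point of $\Sigma_m(N)$ has the following properties:
\begin{itemize}
\item[(i)] $\bar f$ is an immersion, and meets $\Gamma$ transversely at smooth
points of $\Gamma$;
\item[(ii)] if $k\geq2$, then $f$ is an immersion, and no two branches of
$\bar f$ are tangent or meet on $\Gamma$;
\item[(iii)] if $k\geq3$, no three branches of $\bar f$ have a common point.
\end{itemize}
\end{lemma}

\begin{proof}
Otherwise there is a holomorphic family $f_s$ over an open subset of
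$\Sigma_m(N)$, with $\ev(f_s)=s$, in which one of the properties fails at points
depending holomorphically on $s$. Let $\Omega$ be a $2$-form on $V$ with divisor
$-T$. To a tangent vector $\partial$ of $\Sigma_m(N)$ associate the $1$-form
$\omega_\partial=\Omega(\partial f_s,df_s)$ on $\PP^1$. It does not depend on
how the $f_s$ are parametrized.

Near $f(z_j)$ choose coordinates with $T=\{u=0\}$ and $\Omega=du/u\wedge dz$.
Near $z_j$ choose a coordinate $\zeta$ with $u\circ f_s=\zeta^{m_j}$, where
$m_0=m$ and the other $m_j$ are $1$. Then
\begin{equation}\label{eq:res}
\omega_\partial=-m_j\,\partial(z\circ f_s)\,d\zeta/\zeta.
\end{equation}
The residues of $\omega_\partial$ thus determine $\partial$. By a dimension
count, the $\omega_\partial$ are all the sections of
$\omega_{\PP^1}(\sum z_j)\simeq\O_{\PP^1}(k-1)$.

These sections have no common zero, so $\bar f$ is an immersion. If the branch
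at $a\in\PP^1$ passes through a moving point $w(s)\in W$, then
$\omega_\partial(a)=0$ exactly when $\partial w$ is tangent to that branch. If
$w(s)$ were a singular point of $\Gamma$, or a point of tangency with $\Gamma$,
all sections would vanish at $a$. This proves (i).

If two branches were tangent, or met on $\Gamma$, every section vanishing at the
first would vanish at the second. If $f_s$ were always ramified at $z_0$, then
by \eqref{eq:res} no section would have a simple zero at $z_0$. Neither is
possible for $k\geq2$. Finally, at a point with three pairwise transverse
branches, a section vanishing at two of them has $\partial w=0$, so it vanishes
at the third. This is impossible for $k\geq3$.
\end{proof}

\begin{defn}
The class $N$ is \emph{free} if $N\cdot T\geq2$ and $N$ is the class of an
immersion $\PP^1\to V$.
\end{defn}

Such an immersion has normal bundle $\O(N\cdot T-2)$, so it can be moved to be
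transverse to any given curve. We will use the following standard fact.
\begin{equation}\label{eq:glue}
\parbox{0.8\textwidth}{If $N$ is free and $\Gamma$ is a smooth rational curve
with $\Gamma^2\geq-1$ and $N\cdot\Gamma>0$, then $N+\Gamma$ is free.}
\end{equation}
Indeed, glue the two curves at one transverse intersection point. The resulting
immersion has a normal bundle of nonnegative degree on both components, so it
deforms to an immersion of $\PP^1$.

\begin{prop}\label{prop:V}
If $N$ is free, then $\ev:\M_m(N)\to\Sigma_m(N)$ is dominant for all
$1\leq m\leq N\cdot T-1$.
\end{prop}

\begin{proof}
We use induction on $m$, as in \cite[Thm.~3.10]{CGL} and \cite[\S3]{CDGK}. The
additional point here is that fibers of $|T|$ must not split off. For $m=1$,
take an immersion transverse to $T$. Its deformations are unobstructed, and the
sections of its normal bundle take arbitrary values at $z_1,\dots,z_k$. So $\ev$
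is dominant.

Assume the statement for some $m$ with $k\geq2$. Fix very general points
$x,p_1,\dots,p_{k-2}$ and let $p_{k-1},p_k$ vary. We obtain a smooth projective
surface $\C$, fibered over a curve with general fiber $\PP^1$, a surjection
$f:\C\to V$, and sections $Z_0,\dots,Z_k$ such that
$f^*T-mZ_0-Z_1-\dots-Z_k$ is vertical. The sections $Z_0,\dots,Z_{k-2}$ are
contracted to the chosen points. Since vertical curves are rational, $Z_{k-1}$
and $Z_k$ are the only curves mapping onto $T$.

The preimage of $T$ in the Stein factorization of $f$ has pure dimension one.
Therefore
\begin{equation}\label{eq:stein}
\text{every connected component of $f^{-1}(x)$ meets $Z_{k-1}\cup Z_k$.}
\end{equation}
Apply this to the component containing $Z_0$. Exchanging $Z_{k-1}$ and $Z_k$ if
necessary, we find a fiber $\C_b$ in which one connected component of
$f^{-1}(x)\cap\C_b$ meets both $Z_0$ and $Z_k$. The curve $f_*\C_b$ cuts out on
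$T$ a divisor
\[(m+1)x+p_1+\dots+p_{k-1},\]
which corresponds to a very general point of $\Sigma_{m+1}(N)$. In particular
$p_{k-1}\neq x$, so $f^{-1}(x)\cap\C_b$ is connected by \eqref{eq:stein}.

No nonzero proper subdivisor of this divisor is the restriction of a class on
$V$. Indeed, either it or its complement is supported on the very general points
$x,p_1,\dots,p_{k-2}$, and $\Pic(V)$ is countable. Hence exactly one component
$C$ of $\C_b$ has $f^*T\cdot C>0$, and it has multiplicity one. As $\C_b$ is a
tree, $C$ meets $f^{-1}(x)$ in a single point. Thus $f|_C\in\M_{m+1}(f_*C)$, and
it remains to show that $f$ contracts the other components. This is clear if $T$
is ample.

Otherwise let $\varphi:V\to\PP^1$ be the elliptic fibration. Blow down all
components of $\C_b$ except $C$. This gives a smooth surface $\C'$, on which
$\varphi f$ is still a morphism. Suppose that $f$ is not defined at a point
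$c\in C\subset\C'$. Then $c$ lies over a singular fiber of $\varphi$, since
smooth fibers contain no rational curves. By Lemma~\ref{lem:nodal}(i), applied
with $\iota$ the identity, $f|_C$ is transverse to the singular fibers. So
$\varphi f$ is smooth near $c$, and $f$ maps a punctured neighbourhood of $c$ to
the smooth locus of $\varphi$. This locus is a smooth separated group scheme
over $\PP^1$.

Weil's extension theorem \cite[\S4.4, Thm.~1]{BLR} states that, over a normal
noetherian base, a rational map from a smooth scheme to a smooth separated group
scheme is a morphism if it is defined in codimension $\leq1$. So $f$ is defined
at $c$, a contradiction. Therefore $f_*C=N$.
\end{proof}

\section{Deforming to rigid elliptic and rational curves}\label{sec:def}

Let $\XX$ be one of the smoothings of $X=X_1\cup_TX_2$ from \S\ref{sec:limits}.
Put $h=1$ in the Enriques case and $h=0$ in the K3 case.

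\begin{defn}
An \emph{admissible curve} is a reduced curve $Y=Y_1\cup Y_2$, with
$Y_i\subset X_i$ not containing $T$, such that:
\begin{itemize}
\item[(a)] $Y_1$ and $Y_2$ are nodal and are smooth along $T$; they cut out the
same divisor on $T$, which is reduced except possibly at one point $x$;
\item[(b)] the graph whose vertices are the components of $Y$, and whose edges
are the points of $Y\cap T$, is a tree;
\item[(c)] one component, the \emph{root}, has geometric genus $h$, and the
others are rational; if $h=1$, then $\omega_X$ is nontrivial on the
normalization of the root.
\end{itemize}
\end{defn}

An admissible curve is a Cartier divisor. Let $m$ be the multiplicity of $x$ in
$Y\cap T$, with $m=1$ if this divisor is reduced or empty. The next result is a
variant of \cite[Prop.~4.1]{CDGK}. Its local ingredient, the deformation of a
tacnode to $m-1$ nodes, is known from \cite{CH,chen,GK14}. We give a proof that
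covers both of our settings.

\begin{prop}\label{prop:def}
Let $Y$ be admissible, and suppose that $\O_X(Y)$ extends to a line bundle $\L$
on $\XX$. Then $Y$ is a limit of irreducible nodal curves $Y_t\in|\L_t|$ of
geometric genus $h$. If $h=1$, the preimage of $Y_t$ in the K3 cover is
irreducible.
\end{prop}

\begin{proof}
Let $s_0$ be a section defining $Y$, and let $\delta_0$ be the number of nodes
of $Y$ off $T$. If $Y$ has $c$ components, then $Y_i\cdot T=c+m-2$ by (b).
Adjunction on $X_1$ and $X_2$ gives $Y^2-2(c+m-2)=2h-2c+2\delta_0$. Hence
\begin{equation}\label{eq:chi}
p_a(\L_t)=\delta_0+m-1+h,\qquad\chi(\L_t)=\delta_0+m.
\end{equation}

\emph{Step 1: independence of conditions.} Consider the map
\begin{equation}\label{eq:eval}
H^0(X,\L)/\CC s_0\longrightarrow\CC^{\delta_0}\oplus\CC^{m-1}
\end{equation}
given by restriction to the nodes off $T$ and to the subscheme $(m-1)x$ of $T$.
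Let $s$ be in its kernel, and let $\nu:\widetilde Z\to X$ be the normalization
of a component of $Y$. By adjunction, $s$ induces a section of
$\omega_{\widetilde Z}(\nu^*T)\otimes\nu^*\omega_X^{-1}$. We show that all these
sections vanish, proceeding from the leaves to the root.

Suppose that $s$ vanishes on all the children of $Z$. If $Z$ is not the root,
the induced section has at most one simple pole, at the point joining $Z$ to its
parent. It vanishes because $Z$ is rational. If $Z$ is the root, the section
lies in $H^0(\omega_{\widetilde Z}\otimes\nu^*\omega_X^{-1})$, which is zero by
(c). Thus $s|_Y=0$, and \eqref{eq:eval} is injective.

Since $h^2(X,\L)=h^0(\omega_X(-Y))=0$, comparison with \eqref{eq:chi} shows that
\eqref{eq:eval} is bijective and that $h^1(X,\L)=0$. In particular, all sections
extend to $\XX$.

\emph{Step 2: the nodes.} If $m\geq2$, choose coordinates $(u,v,z)$ at $x$ and a
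trivialization of $\L$ such that, after rescaling $t$,
\[t=uv,\qquad s_0(0,0,z)=z^m,\qquad\partial_us_0(0)=\partial_vs_0(0)=1.\]
By Step 1 there are sections $s_1,\dots,s_{\delta_0}$ and $r_0,\dots,r_{m-2}$
with the following properties. The $s_i$ vanish on $(m-1)x$, and their values at
the nodes form the identity matrix. The $r_j$ vanish at the nodes and restrict
to $z^j$ on $(m-1)x$. Put
\[s=s_0+\sum\lambda_is_i+\sum\mu_jr_j.\]
Near each node, the restriction of $s$ to the fiber over $t$ has one
nondegenerate critical point. By the implicit function theorem, all $\delta_0$
critical values vanish for a holomorphic choice $\lambda=\lambda(\mu,t)$ with
$\lambda(0,0)=0$.

\emph{Step 3: the tacnode.} If $m\geq2$, substitute
\[t=\epsilon^{2m},\quad u=\epsilon^mU,\quad v=\epsilon^mU^{-1},\quad
z=\epsilon Z,\quad\mu_j=\epsilon^{m-j}b_j.\]
Then $\lambda=O(\epsilon^2)$ and $s_i=O(\epsilon^{m-1})$, so
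\[\epsilon^{-m}s=U+U^{-1}+P_b(Z)+O(\epsilon),\qquad
P_b(Z)=Z^m+\sum_{j=0}^{m-2}b_jZ^j.\]
For $\epsilon=0$, take $P_b$ to be the Chebyshev polynomial, defined by
$P_b(2\cos\psi)=2\cos m\psi$. It has $m-1$ simple critical points $Z_i$, with
values $\pm2$. The singularities of $U+U^{-1}+P_b(Z)=0$ are therefore $m-1$
nodes, one over each $Z_i$. The Jacobian of the corresponding critical values
with respect to $b$ is the Vandermonde matrix $(Z_i^j)$. So these nodes persist
for a holomorphic choice $b=b(\epsilon)$.

Let $Y_t$ be the resulting curve. It has no other singularity near $x$. Indeed,
at a singular point $u\partial_us=v\partial_vs$, so $|u|$ and $|v|$ are both
comparable to $|\epsilon|^m$. Then $s=0$ gives
$z^m=\sum_{j<m}O(\epsilon^{m-j})z^j$, whence $z=O(\epsilon)$. The point thus
lies in a compact part of the $(U,Z)$-chart, where the singularities have just
been listed. Near a reduced point of $Y\cap T$, the curve $Y_t$ is a smooth
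annulus. Altogether $Y_t$ is nodal, with $\delta_0+m-1$ nodes.

\emph{Step 4: irreducibility.} For $m\geq2$, the part of $Y_t$ near $x$ is a
double cover of a $z$-disc. It is ramified at a smooth point close to
$(U,Z)=(-1,2)$, so it is irreducible. Thus, at every point of $Y\cap T$, the two
branches of $Y$ deform into the same component of $Y_t$. By (b), $Y_t$ is
irreducible, and by \eqref{eq:chi} it has geometric genus $h$.

If $h=1$, the $2$-torsion bundle $\omega_\XX$ defines an \'etale double cover of
$\XX$. By (c), it is nontrivial along some loop in the smooth locus of $Y$. This
loop moves into the smooth locus of $Y_t$, which proves the last assertion.
\end{proof}

\section{Isotropic bases and components of the moduli spaces}\label{sec:iso}

We call effective classes $E_0,\dots,E_9\in\Num(S)$ a \emph{fundamental basis}
if
\begin{equation}\label{eq:gram}
E_i^2=0,\qquad E_0\cdot E_8=E_0\cdot E_9=2,\qquad
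E_i\cdot E_j=1\ \text{ for all other }i\neq j.
\end{equation}
In the notation of \cite{Kn,CDGK} these are
$E_{9,10},E_1,\dots,E_7,E_9,E_{10}$. The remaining member of the isotropic
$10$-sequence used there is recovered as $3E_0+2E_8+2E_9-E_1-\dots-E_7$.

\begin{thm}[{\cite[Thms.~5.7 and 5.9]{Kn}}]\label{thm:Kn}
For $(S,L)\in\E_g$ there are unique nonnegative integers $a_i$ with
\begin{equation}\label{eq:ai}
a_1\geq\dots\geq a_7,\qquad a_8+a_9\geq a_0\geq a_8\geq a_9,
\end{equation}
such that $L\equiv\sum a_iE_i$ for some fundamental basis. If some $a_i$ is odd,
the pairs with these coefficients form one irreducible component of $\E_g$. If
all are even they form two, according as $L$ or $L+K_S$ lies in $2\Pic(S)$.
\end{thm}

Since $L^2>0$, either $a_0,a_8>0$, or else $a_0=a_8=a_9=0$ and $a_1,a_2>0$.
Classes satisfying \eqref{eq:gram} lie in the closure of one component of the
positive cone. They are therefore effective as soon as $\sum a_iE_i$ is.

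It will suffice to find our curves on a single surface $S$, with a bundle $L$ of
the given type that need not be ample. To see this, note that line bundles extend
to all small deformations of $S$, and that nef and big bundles have no higher
cohomology. The nodes of a curve in a regular component impose independent
conditions on $|L|$, so the curve deforms with $S$, as in Step 2 above. The same
holds for an irreducible nodal curve in $|\rho^*M|$ on $\tS$, and nodality of
its union with its conjugate is an open condition. A general deformation of $S$
has no $(-2)$-curves, so $L$ becomes ample. The required curves then exist over
a Euclidean open subset of the given component of $\E_g$. By constructibility,
they exist over a Zariski open subset.

\section{Proof of Theorem \ref{thm:main}(i)}\label{sec:ell}

Fix coefficients $a_i$ as in Theorem~\ref{thm:Kn}. On a general
$X=\tR\cup_T\tP$ we will find an admissible curve of class $\sum a_iE_i^0$
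modulo $\xi$, where the $E_i^0$ satisfy \eqref{eq:gram}. Its root will be the
strict transform of a curve $C$ given by Proposition~\ref{prop:R}. By part (ii)
of that proposition, the root is smooth along the $\e_i$ and transverse to them.

When all $a_i$ are even, we will check that the last assertion of
Proposition~\ref{prop:R} applies. The two choices of $C$ then give admissible
curves whose difference is $\omega_X$, so both $L$ and $L+K_S$ are reached. In
view of Proposition~\ref{prop:def} and \S\ref{sec:iso}, this proves part (i) of
the theorem.

\subsection{The case $a_0>0$}

Blow up $y_1,\dots,y_4$ on $R$ and $y_5,\dots,y_9$ on $\PP^2$. We use
\eqref{eq:ss} to eliminate $y_4$, so that all other parameters are independent.
Following \cite[Ex.~6.1]{CDGK}, put
\begin{gather*}
E_i^0=(\f,\ell-\e_{4+i})\quad(1\leq i\leq4),\qquad
E^0_{4+i}=(\s-\e_i,0)\quad(1\leq i\leq3),\\
E_8^0=(\s,\e_9),\qquad E_9^0=(\f,2\ell-\e_5-\dots-\e_8),\qquad
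E_0^0=(\f,\ell-\e_9).
\end{gather*}
Then $\sum a_iE_i^0=(\alpha\s+\beta\f-\sum_{i=1}^3a_{4+i}\e_i,\ N)$, where
\begin{gather*}
\alpha=a_5+a_6+a_7+a_8,\qquad\beta=a_0+a_1+\dots+a_4+a_9,\\
N=a_8\ell+(a_0-a_8)(\ell-\e_9)+a_9(2\ell-\e_5-\dots-\e_8)
+\sum_{i=1}^4a_i(\ell-\e_{4+i}).
\end{gather*}
As $a_8>0$, the class $N$ is free by \eqref{eq:glue}. Its degree is
$d=N\cdot T=a_8+2\beta$. Since $\beta\geq a_8$, either $d\geq5$ or $d=3$. In the
latter case $a_0=a_8=1$ and the other coefficients vanish, so $\alpha=1$ and
$N=\ell$.

Put $k=\min\{3,d-1\}$ and $m=d-k$, and choose $x\in T$ with
\[mx+y_1+\dots+y_k\sim N|_T.\]
Proposition~\ref{prop:V} gives a rational curve $D\in|N|$ on the del Pezzo
surface $\tP$ that cuts out this divisor. It is nodal and smooth along $T$, by
Lemma~\ref{lem:nodal} if $k=3$, and because it is a line if $k=2$.

The class $N|_T$ varies freely, so $(x,y_1,\dots,y_k)$ is general in $T^{k+1}$.
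Moreover $x\neq y_4$, because these points depend differently on $y_3$: either
$k=2$, or $k=3$ and $m\geq2$. Apply Proposition~\ref{prop:R} with $\kappa=0$,
taking $x$ tangential of order $m$, and $y_i$ transverse with
$\gamma_i=a_{4+i}+1\leq\alpha$ for $i\leq k$. If $\alpha=1$, all indices are
active. If $\alpha\geq2$, then $k=3$ and at most one $\gamma_i$ equals $\alpha$.
In both cases $r\geq3$.

The strict transform of $C$, together with $\e_1,\dots,\e_k$ and $D$, is
admissible and has the required class. If all $a_i$ are even, then $\alpha$ is
even and $\gamma_1$ is odd, so there are two choices of $C$.

\subsection{The case $a_0=0$, with $a_3>0$ or $a_2=1$}

Blow up $y_1,\dots,y_7$ on $R$ and $y_8,y_9$ on $\PP^2$. Put
\begin{gather*}
E_i^0=(\s-\e_i,0)\quad(1\leq i\leq7),\\
E_8^0=(\s,\e_8),\qquad E_9^0=(\s,\e_9),\qquad E_0^0=(\s,\ell-\e_8-\e_9).
\end{gather*}
Apply Proposition~\ref{prop:R} with $\alpha=\sum a_i$ and $\beta=\kappa=0$, at
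the points $y_i$ with $a_i>0$, taken transverse with $\gamma_i=a_i$. All these
indices are active. The strict transform $Y$ of $C$ has class $\sum a_iE_i^0$
and is disjoint from $T$. It is admissible if it is nodal.

If $a_3>0$, then $r\geq3$ and $Y$ is nodal. If $a_3=0$ and $a_2=1$, then $r=2$
and $Y$ has ordinary singularities. Write $y_1=p+(p\oplus\eta)$. The strict
transforms of $\s_p$ and $\s_{p\oplus\eta}$ are disjoint, and their doubles are
linearly equivalent. The resulting pencil has degree $2(\s-\e_1)\cdot Y=2$ on
$Y$. So the singularities of $Y$ are double points, hence nodes.

If all $a_i$ are even, then $a_3>0$ and $\alpha\geq6$, so there are two choices
of $C$.

\subsection{The case $a_0=a_3=0$ and $a_2\geq2$}

Here the previous construction has too few parameters to exclude triple points,
and we gain more by twisting with $\xi$. Blow up $y_1,y_2$ on $R$ and the other
seven points on $\PP^2$. Put $E_i^0=(\s-\e_i,0)$ for $i=1,2$. On $S_t$ these
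classes are part of a fundamental basis, because any two hyperbolic pairs in
$U\oplus E_8(-1)$ are related by an isometry.

Let $j=1$ if $a_1=a_2=2$, and $j=2$ otherwise. With $\gamma_i=a_i-j$ and
$\alpha=\gamma_1+\gamma_2\geq1$, we have
\[a_1E_1^0+a_2E_2^0-j\xi\equiv
(\alpha\s+j\f-\gamma_1\e_1-\gamma_2\e_2,\ -jK_{\tP}).\]
Write $-jK_{\tP}$ as a sum of $2j$ $(-1)$-curves. For $j=1$ take
$\ell-\e_3-\e_4$ and $2\ell-\e_5-\dots-\e_9$. For $j=2$ take
\begin{gather*}
\ell-\e_3-\e_4,\qquad 2\ell-\e_3-\e_5-\e_7-\e_8-\e_9,\\
\ell-\e_5-\e_6,\qquad 2\ell-\e_4-\e_6-\e_7-\e_8-\e_9.
\end{gather*}
Their union is nodal for general points, as one sees by choosing the lines and
conics first. Let $p_1,\dots,p_{2j}$ be their intersections with $T$. Their
classes are linearly independent, so $p_1,\dots,p_{2j},y_1$ are independent
general points. By \eqref{eq:ss}, the class of $\sum p_i-j(y_1+y_2)$ is
constant.

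Apply Proposition~\ref{prop:R} with $\beta=j$ and all indices transverse, taking
multiplicity one at the $p_i$ and $\gamma_i$ at $y_i$. There are three
possibilities.
\begin{itemize}
\item If $a_2\geq3$, then $\kappa=1$ and $r=6$.
\item If $a_1>a_2=2$, then $\gamma_2=0$ and we omit $y_2$, so $\kappa=0$ and
$r\geq4$.
\item If $a_1=a_2=2$, then $\kappa=1$, $r=4$ and $\alpha=2$.
\end{itemize}
Each time $C$ is nodal off $T$, and its strict transform together with the $2j$
$(-1)$-curves is admissible. If $a_1,a_2$ are even, then so is $\alpha$, and the
point $p_1$ provides two choices of $C$. This completes the proof of
Theorem~\ref{thm:main}(i).\qed

\section{Proof of Theorem \ref{thm:main}(ii) and of the corollaries}
\label{sec:rat}

Let $L=2M$, where $M$ has coefficients $a_i$ as in \eqref{eq:ai}, and put
$n=\sum a_i\geq2$. We work on the surface $X=V_1\cup_TV_2$ of
\S\ref{ss:second}.

\subsection{The limit line bundle}

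Put $H_i=A+B-\d_i$ and
\begin{gather*}
\tE_1=(B,B),\quad\tE_2=(A,A),\quad\tE_3=(H_3,H_5),\quad\tE_4=(H_4,H_5),\\
\tE_i=(A,\ A+2B-\d_5-\d_{i+1})\qquad(i=5,6,7),\\
\tE_8=(H_1,H_5),\quad\tE_9=(H_2,H_5),\quad\tE_0=(2A+B-\d_3-\d_4,\ B).
\end{gather*}
By \eqref{eq:tors}, these are $\iota$-invariant line bundles on $X$. Their
intersection numbers are twice those in \eqref{eq:gram}. By
Lemma~\ref{lem:V}(i), they deform to the pull-backs of classes $E_i$ on $S_t$
satisfying \eqref{eq:gram}. Write $\sum a_i\tE_i=(M_1,M_2)$.

We refer to the entries of the $\tE_i$ as \emph{conics}. Each conic has square
$0$, has degree $2$ on $T$, and is orthogonal to some $\e_j$. By
Lemma~\ref{lem:V}(ii), it is the sum of $\e_j$ and a $(-1)$-curve meeting $\e_j$
once. So it is the fiber class of a ruling. In particular $M_i\cdot T=2n$.

The sum $\sum a_i\tE_i$ contains $\tE_1+\tE_2$ if $a_0=0$, and $\tE_0+\tE_8$ if
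$a_0>0$. On each $V_i$ we write this part as a sum of four $(-1)$-curves:
\[
\begin{array}{cc|c|c}
 & & \Gamma_1,\ \Gamma_2,\ \Gamma_3 & \Gamma_0\\ \hline
a_0=0 & V_1 & \e_1,\ \e_2,\ \e_3 & A+B-\e_1-\e_2-\e_3\\
      & V_2 & \e_5,\ \e_6,\ \e_7 & A+B-\e_5-\e_6-\e_7\\ \hline
a_0>0 & V_1 & B-\e_1,\ \e_2,\ A-\e_3 & 2A+B-\e_1'-\e_2-\e_3'-\d_4\\
      & V_2 & \e_6,\ \e_7,\ \e_8 & A+2B-\d_5-\e_6-\e_7-\e_8
\end{array}
\]
In each row, the curve $\sum_{j=1}^3(\Gamma_j+\iota\Gamma_j)$ is nodal, and
\[\Gamma_0\cdot\Gamma_2=\Gamma_0\cdot\Gamma_3=1,\qquad
\Gamma_2\cdot\Gamma_3=0,\qquad\Gamma_0\cdot\iota\Gamma_0=2.\]
Thus $(\Gamma_0+\iota\Gamma_0)^2>0$. As conics are nef and invariant, the Hodge
index theorem shows that $\Gamma_0$ meets every conic positively.

\subsection{The limit curve}

We write $\Gamma_j^i$ for the curve $\Gamma_j$ on $V_i$. Put
\[l_1=\min\{3,n-1\},\qquad l_2=\min\{3,n\},\qquad m=2n-l_1-l_2\geq1,\]
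and $N_i=M_i-\Gamma^i_1-\dots-\Gamma^i_{l_i}$. So $N_i$ is the sum of
$\Gamma_0^i$, the $\Gamma_j^i$ with $j>l_i$, and $n-2$ conics. It is free by
\eqref{eq:glue}: for $n\geq3$ start from a conic and add $\Gamma_0^i$ first, and
for $n=2$ start from the fiber class $\Gamma^i_0+\Gamma^i_3$.

Let $P_i$ be the divisor cut out on $T$ by $\Gamma_1^i+\dots+\Gamma^i_{l_i}$.
Since $M_1|_T\sim M_2|_T$, we can choose $x\in T$ with
$mx\sim M_i|_T-P_1-P_2$ for both $i$. Then
\begin{equation}\label{eq:contact}
N_1|_T\sim mx+P_2,\qquad N_2|_T\sim mx+P_1.
\end{equation}
Up to sign and translation by $2$-torsion, the points of $P_1$ are distinct
members of $\{y_1,\dots,y_4\}$, and those of $P_2$ are distinct members of
$\{y_5,\dots,y_8\}$. Hence $P_2$ is general with respect to $V_1$, and $P_1$ is
general with respect to $V_2$. The two divisors in \eqref{eq:contact} therefore
define general points of $\Sigma_m(N_1)$ and $\Sigma_m(N_2)$. By
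Proposition~\ref{prop:V}, they are cut out by irreducible rational curves
$C_i\in|N_i|$, to which Lemma~\ref{lem:nodal} applies. Put
\[Y_i=C_i+\Gamma_1^i+\dots+\Gamma^i_{l_i},\qquad Y=Y_1\cup Y_2.\]
By independence of the $y_j$, the points of $x+P_1+P_2$ and their negatives are
all distinct. In particular, $Y$ and $\iota Y$ do not meet on $T$.

\begin{lemma}
For $i=1,2$, the curve $Y_i+\iota Y_i$ is nodal and is smooth along $T$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:nodal} to $C_i$, with $\Gamma$ the image of
$\Gamma_1^i+\dots+\Gamma_{l_i}^i$ in $(V_i\setminus T)/\iota$. We have $k=l_2$
for $C_1$ and $k=l_1$ for $C_2$. If $k=3$, the lemma gives the result.

If $k=2$, it suffices to show that $C_i$ is smooth, for then $C_i+\iota C_i$ has
no triple point. There are two cases. If $n=2$ and $i=1$, then
$N_1=\Gamma_0+\Gamma_2+\Gamma_3$ has arithmetic genus zero. If $n=3$ and $i=2$,
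then by \eqref{eq:ai} the class $M$ is one of
\[2E_1+E_2,\quad E_1+E_2+E_3,\quad E_0+E_8+E_1,\quad E_0+E_8+E_9.\]
So $N_2$ is $\Gamma_0+B$ or $\Gamma_0+H_5$. In both rows of the table for $V_2$
we have $\Gamma_0\cdot B=\Gamma_0\cdot H_5=1$, so $N_2$ has arithmetic genus
zero.

If $k=1$, then $n=2$, $i=2$, and $C_2\sim\Gamma_0+\Gamma_3$ is smooth. We have
$C_2\cdot\iota C_2=2$, and $\iota$ acts freely on $C_2\cap\iota C_2$, so this
intersection is transverse. The curves
$\Gamma_1,\Gamma_2,\iota\Gamma_1,\iota\Gamma_2$ are disjoint, and each has
intersection number one with $C_2+\iota C_2$. Hence the union is nodal.
\end{proof}

The curve $Y$ is thus admissible. In its graph, $C_1$ and $C_2$ are joined at
$x$, the $\Gamma_j^2$ are attached to $C_1$, and the $\Gamma_j^1$ are attached
to $C_2$. By Proposition~\ref{prop:def}, it deforms to an irreducible nodal
rational curve $Y_t\in|\rho^*M|$ on $\tS_t$, with $M\equiv\sum a_iE_i$. The
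curves $Y$ and $\iota Y$ meet transversely, at smooth points lying off $T$, so
$Y_t+\iota Y_t$ is nodal. Therefore $\rho(Y_t)$ is an irreducible nodal rational
curve, of class $\rho_*\rho^*M=2M$. In view of \S\ref{sec:iso}, this proves
Theorem~\ref{thm:main}(ii).\qed

\subsection{Consequences}

\begin{proof}[Proof of Corollary \ref{cor:rat}]
There are countably many types of polarization, so Theorem~\ref{thm:main}
applies to all ample bundles on a very general $S$. This gives existence. The
converse is known (cf.\ \cite{GK,Pe2}), and we recall the argument. For very
general $S$ one has $\Pic(\tS)=\rho^*\Pic(S)$. A rational curve on $S$ lifts
birationally to a curve in some $|\rho^*M|$, so its class is $2M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:PS}]
We follow the strategy proposed in \cite[\S5]{PS}. By \cite[Prop.~5.2]{PS}, all
irreducible $(g-1)$-nodal curves define the same class in the rational Chow
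group of $\overline{\M}_g$, and this class is tautological. For general $(S,L)$,
Theorem~\ref{thm:main}(i) shows that any smooth member of $|L|$ is joined to
such a curve by a pencil, so it has the same class.

An arbitrary smooth curve $C\subset S$ of genus $g\geq2$ has $h^1(\O_S(C))=0$,
so it deforms along with $S$ to a curve on a general polarized surface. The
points of $\overline{\M}_g$ with a given class form a countable union of closed
subsets, so the conclusion specializes to $C$.
\end{proof}

Finally, generality cannot be dropped from either part of
Theorem~\ref{thm:main}.

\begin{example}\label{ex:special}
Let $\tS$ be the double cover $w^2=(x^4+1)(y^4+1)+x^2y^2$ of $Q$. Its branch
curve is smooth and misses the fixed points of $\tau$, so $S=\tS/\iota$ is an
Enriques surface. The curves $xy=\lambda$ descend to a complete ample pencil
$|L|$ with $g=2$. The members with $\lambda=0,\infty$ are reducible. The others
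are covered by
\[(w/\lambda)^2=\lambda^{-2}x^4+\lambda^2x^{-4}+(\lambda^2+\lambda^{-2}+1).\]
The right side has simple zeros unless $\lambda^2+\lambda^{-2}+1=\pm2$. In that
case it is the square of $\lambda^{-1}x^2\pm\lambda x^{-2}$, and the curve
splits into two smooth rational curves, which are exchanged by $\iota$ and meet
transversely at four points. Hence $V_{|L|,1}(S)$ is empty, while $V_{|L|,2}(S)$
is nonempty although $L$ is primitive.
\end{example}

\end{document}
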